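\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sst}{\refstepcounter{subsection}\par\bigskip\textbf{\thesubsection.}\ }
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\gt}{\mathfrak{g}}
\newcommand{\bt}{\mathfrak{b}}
\newcommand{\nt}{\mathfrak{n}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Ou}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Om}{\overline{\Omega}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\title{Tangent cones to Schubert varieties\\ and projective duals of orbital varieties}
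\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and the main results}

\sst Fix a connected complex reductive group $G$, a Borel subgroup $B$ with unipotent radical $U$, and a maximal torus of $B$. We write $\gt$, $\bt$, $\nt$ for the Lie algebras of $G$, $B$, $U$, and put $N=\dim\nt$. An element $w$ of the Weyl group $W$ has a length $l(w)$, a representative $\dot w\in G$, and a Schubert variety $X_w$ in the flag variety $\Fo=G/B$. Let $C_w$ be the tangent cone to $X_w$ at $p=eB$, always taken with its reduced structure. An invariant form on $\gt$ identifies $T_p\Fo=\gt/\bt$ with $\nt^*$. Thus $C_w$ is a union of coadjoint $B$-orbits, of pure dimension $l(w)$.

For $G=\GL_n(\Cp)$, the link with the orbit method is closest when $w$ is an involution. Let $e_{i,j}$ be the matrix units, and put
$$f_w=\sum_{i<w(i)}e_{w(i),i}.$$
The $B$-orbit $\Omega_w\subseteq\nt^*$ of the linear form $x\mapsto\tr(f_wx)$ is said to be \emph{associated} with $w$. The $U$-orbits it consists of were described by A.N.~Panov \cite{Panov}. M.V.~Ignatyev \cite{Ignatyev} proved that
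\begin{equation}\label{eq:dim}
\dim\Omega_w=l(w),
\end{equation}
deduced that $\Om_w$ is an irreducible component of $C_w$, and conjectured that $C_w=\Om_w$. Following the computations in \cite{EP}, most work on these cones has asked when two of them are equal; see \cite{EI}, \cite{BIS}, \cite{FKMO}, \cite{BI}. In particular, M.A.~Bochkarev, M.V.~Ignatyev and A.A.~Shevchenko \cite{BIS} used (\ref{eq:dim}) to show that distinct involutions of $S_n$ have distinct reduced cones.

Involutions of $S_n$ also index a second, older family of $B$-varieties. An \emph{orbital variety} is the closure of an irreducible component of $\Ou\cap\nt$, where $\Ou\subset\gt$ is a nilpotent $G$-orbit. These varieties are basic objects in the theories of Springer representations and of highest weight modules. For every $G$, they are exactly the varieties
$$V_w=\overline{B\cdot\nt_w},\qquad\text{where }\nt_w=\nt\cap\Ad_{\dot w}\nt,\quad w\in W;$$
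see \cite{St1}, \cite{Joseph}. For $\GL_n(\Cp)$, the variety $V_w$ corresponds to the Robinson--Schensted tableau of $w$, so each orbital variety comes from exactly one involution \cite{St2}.

We prove that these two families are projectively dual to each other. For a closed cone $Y$ in a vector space, let $Y^\vee$ be the dual cone, that is, the closure of the set of linear forms that vanish on the tangent space to $Y$ at some smooth point.

\begin{theorem}\label{th:main}
Let $G=\GL_n(\Cp)$, and let $w\in S_n$ be an involution. Then
$$C_w^\vee=\Om_w^{\,\vee}=V_w\qquad\text{and}\qquad V_w^\vee=\Om_w.$$
Moreover, $V_w$ is the set of all limits at $p$ of covectors conormal to the open cell of $X_w$.
\end{theorem}

So $w$ can be read off from its tangent cone: a general linear form tangent to $C_w$ is a nilpotent matrix, and the Jordan types of its upper left corners form the Robinson--Schensted tableau of $w$. The theorem also gives $C_w^{\vee\vee}=\Om_w$, which is Ignatyev's equality after passing to the double dual. We neither use nor claim the irreducibility of $C_w$, and we do not address its scheme structure.

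The orbits $\Omega_w$ were defined by exhibiting representatives. Our second result singles them out intrinsically among all $B$-stable cones. Recall that the \emph{Springer fibre} of a nilpotent element $x$ is $\Fo_x=\{gp\mid\Ad_g^{-1}x\in\nt\}$.

\begin{theorem}\label{th:char}
Let $G=\GL_n(\Cp)$, and let $Y\subseteq\nt^*$ be an irreducible closed $B$-stable cone. The following conditions are equivalent:

\textup{a)} $Y=\Om_w$ for an involution $w$;

\textup{b)} $Y^\vee$ is an orbital variety;

\textup{c)} for some irreducible component $Z$ of a Springer fibre, $Y$ is the closure of the union of the spaces $g^{-1}T_{gp}Z$, taken over all $g\in G$ such that $gp$ is a smooth point of $Z$;

\textup{d)} the subvariety $G\times^BY^\vee$ of $T^*\Fo=G\times^B\nt$ is coisotropic.
\end{theorem}

In particular, the general tangent vectors to a component of a Springer fibre of type $A$ all lie in one $G$-orbit in $T\Fo$. Our third result concerns arbitrary $G$ and $w$. It shows that both hypotheses of Theorem~\ref{th:main} are needed.

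\begin{theorem}\label{th:all}
Let $w\in W$, and let $Y$ be an irreducible component of $C_w$.

\textup{i)} One has $Y^\vee\subseteq V_w\cap V_{w^{-1}}$.

\textup{ii)} If $G=\GL_n(\Cp)$, then $\dim Y^\vee=\dim V_w$ if and only if $w$ is an involution and $Y=\Om_w$.

\textup{iii)} If the root system of $G$ is irreducible and not of type $A$, then $C_v^\vee\neq V_v$ for some involution $v$.
\end{theorem}

The closest earlier results concern actions with finitely many orbits, for which duality permutes the orbit closures by a theorem of V.S.~Pyasetskii \cite{Pya}. D.I.~Panyushev \cite{Pany} studied this duality for abelian ideals of $\bt$. R.~Singh \cite{Singh} described it for matrix Schubert varieties by means of a Robinson--Schensted correspondence. A combinatorial analogy between the orbits $\Omega_w$ and A.~Melnikov's orbits of square-zero matrices \cite{Mel} was pointed out in \cite{Ignatyev}. On the whole of $\nt$ and $\nt^*$ there are infinitely many $B$-orbits for $n\geq6$, so Pyasetskii's theorem does not apply.

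Here is the plan of the paper. Subsection~\ref{ss:dual} recalls the properties of dual cones, and Subsection~\ref{ss:upper} proves Theorem~\ref{th:all} (i). Section~\ref{sec:A} proves Theorem~\ref{th:main} by induction on $n$. Its main step, Proposition~\ref{pr:full}, compares general secants and general tangents of a Springer fibre. Section~\ref{sec:cons} contains the remaining proofs and an application to Kazhdan--Lusztig polynomials.

\sst\label{ss:dual} Let $Y$ be an irreducible closed cone in a complex vector space $H$. Its \emph{conormal variety} $\Lambda(Y)\subseteq H\times H^*$ is the closure of the set of pairs $(y,x)$ such that $y$ is a smooth point of $Y$ and $x$ vanishes on $T_yY$. It is irreducible of dimension $\dim H$, and its image in $H^*$ is $Y^\vee$. The reflexivity theorem \cite[Chapter 1]{GKZ} states that, up to the order of the factors,
\begin{equation}\label{eq:refl}
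\Lambda(Y^\vee)=\Lambda(Y),\qquad\text{hence}\qquad Y^{\vee\vee}=Y.
\end{equation}
The dual of a reducible cone is the union of the duals of its components. We regard the conormal varieties of cones in $\nt$ and in $\nt^*$ alike as subsets of $\nt^*\times\nt$.

The next fact is classical; see \cite{LT} for a much more precise statement. We include a short proof.

\begin{lemma}\label{le:limits}
Let $X\subseteq H$ be an irreducible closed subvariety containing $0$, and let $X^\circ$ be a smooth dense open subset of $X$. If $Y$ is a component of the tangent cone to $X$ at $0$, then every element of $Y^\vee$ is a limit of covectors conormal to $X^\circ$ at points tending to $0$.
\end{lemma}

\begin{proof}
Let $\mathcal X\subseteq H\times\Cp$ be the closure of $\{(z,t)\mid t\neq0,\ tz\in X\}$. Its fibre over $t=0$ is the tangent cone. In the normalization of $\mathcal X$, choose a prime divisor $D$ lying over $Y\times\{0\}$, and let $q$ be a general point of $D$. Near $q$, the normalization is smooth, the map $z\colon D\to Y$ is a local isomorphism of manifolds, and there is an analytic coordinate $s$ such that $D=\{s=0\}$ and $t$ is a power of $s$.

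Hence, near $q$, the map $z$ is an immersion on each level set of $s$, and the images of the tangent spaces to these level sets vary continuously. At $q$ this image is $T_{z(q)}Y$. On the dense set where $t\neq0$ and $tz\in X^\circ$, it is $T_{tz}X$. So every covector vanishing on $T_{z(q)}Y$ is a limit of the required kind. As $q$ varies, such covectors form a dense subset of $Y^\vee$, and the set of limits is closed.
\end{proof}

\sst\label{ss:upper} In this Subsection, $G$ and $w$ are arbitrary. If $g=b\dot wb'$ with $b,b'\in B$, then $\nt\cap\Ad_g\nt=\Ad_b\nt_w$. Applying this to $g$ and to $g^{-1}$, we obtain
\begin{equation}\label{eq:two}
g\in B\dot wB,\quad x\in\nt\cap\Ad_g\nt\quad\Longrightarrow\quad x\in V_w,\quad\Ad_g^{-1}x\in V_{w^{-1}}.
\end{equation}
Let $K_w\subseteq T_p^*\Fo=\nt$ be the fibre over $p$ of the closure of the conormal bundle of the cell $B\dot wp$. The following Proposition contains Theorem~\ref{th:all} (i).

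\begin{proposition}\label{pr:upper}
One has $C_w^\vee\subseteq K_w\subseteq V_w\cap V_{w^{-1}}$.
\end{proposition}

\begin{proof}
The first inclusion is Lemma~\ref{le:limits}, applied in the opposite big cell of $\Fo$. The cotangent space to $\Fo$ at $gp$ is $\Ad_g\nt$, and the conormal space to the $B$-orbit of $gp$ is $\nt\cap\Ad_g\nt$. So every $x\in K_w$ is a limit of elements $x_i\in\nt\cap\Ad_{g_i}\nt$ with $g_i\in B\dot wB$ and $g_i\to1$. Both $x_i$ and $\Ad_{g_i}^{-1}x_i$ tend to $x$, and (\ref{eq:two}) gives the second inclusion.
\end{proof}

\section{Type $A$, the duality theorem}\label{sec:A}

\sst Throughout this Section, $G=\GL_n(\Cp)$, the group $B$ consists of upper triangular matrices, and the invariant form is $\tr(xy)$. The standard basis of $\Cp^n$ is $\varepsilon_1,\ldots,\varepsilon_n$, the point $p$ is the standard flag, and $\dot w\varepsilon_i=\varepsilon_{w(i)}$. A \emph{general} element of an irreducible variety is an element of a suitable dense open subset. On an irreducible variety of nilpotent matrices, the ranks of all powers are maximal at a general element, so its Jordan type is well defined.

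Let $x$ be nilpotent of Jordan type $\lambda$, and let $F=(F_1\subset\ldots\subset F_n)$ belong to $\Fo_x$. The Jordan types of $x|_{F_1},\ldots,x|_{F_n}$ form a chain of Young diagrams, that is, a standard tableau of shape $\lambda$. For such a tableau $\tau$, let $\Fo_x^\tau$ be the set of flags that produce it. Put
$$\nt^\tau=\{x\in\nt\mid p\in\Fo_x^\tau\},\qquad d(\lambda)=\sum\nolimits_i(i-1)\lambda_i.$$
The sets $\Fo_x^\tau$ and $\nt^\tau$ are defined by rank conditions, so they are locally closed. We use three classical results.

\medskip
(F1) The variety $\Fo_x^\tau$ is smooth and irreducible of dimension $d(\lambda)$. The closures of these varieties are the components of $\Fo_x$. See \cite[II.5]{Sp}, and also \cite{FM}.

(F2) The closures of the sets $\nt^\tau$ are the orbital varieties. The variety $\nt^\tau$ has dimension $N-d(\lambda)$ and is Lagrangian in its nilpotent orbit for the form $([x,a],[x,b])\mapsto\tr(x[a,b])$. See \cite{Sp}, \cite{Joseph} and \cite[Theorem 3.3.7]{CG}.

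(F3) Let $w\mapsto(\tau_w,\tau_{w^{-1}})$ be the Robinson--Schensted bijection. A general element of $\nt_w$ lies in $\nt^{\tau_w}$, and $V_w$ is the closure of $\nt^{\tau_w}$. See \cite{St2}. In particular, $\nt^{\tau_w}$ is open in $V_w$.

\medskip
Our first Lemma identifies the tangent spaces of Springer fibres with the conormal spaces of orbital varieties.

\begin{lemma}\label{le:conormal}
The variety $\nt^\tau$ is smooth. For $x\in\nt^\tau$ and $a\in\gt$, the following conditions are equivalent:

\textup{i)} the vector $a+\bt\in T_p\Fo$ is tangent to $\Fo_x^\tau$;

\textup{ii)} the vector $[x,a]$ is tangent to $\nt^\tau$ at $x$;

\textup{iii)} the linear form $a+\bt\in\nt^*$ vanishes on $T_x\nt^\tau$.
\end{lemma}

\begin{proof}
Let $\Ou$ be the $G$-orbit of $x$, and put
$$\Gamma=\{g\in G\mid gp\in\Fo_x^\tau\}=\{g\in G\mid g^{-1}xg\in\nt^\tau\}.$$
This is the preimage of $\Fo_x^\tau$ under the submersion $G\to\Fo$, and also the preimage of $\nt^\tau$ under the submersion $G\to\Ou$. By (F1), $\Gamma$ is smooth, hence so is $\nt^\tau$. Each of (i) and (ii) means that $a\in T_1\Gamma$, and $T_x\nt^\tau=[x,T_1\Gamma]$.

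By (F2), $\tr(a[x,b])=-\tr(x[a,b])=0$ for $a,b\in T_1\Gamma$. So $T_p\Fo_x^\tau$ annihilates $T_x\nt^\tau$. The dimensions of these two spaces add up to $N$, so the first is the whole annihilator of the second.
\end{proof}

\sst From now on $w\in S_n$ is an involution. The orbit $\Omega_w$ is a cone, because diagonal matrices can multiply $f_w$ by any nonzero scalar. Since $\tr([b,f_w]x)=\tr(b[f_w,x])$, its conormal space at $f_w$ is
$$L_w=\{x\in\nt\mid[x,f_w]\in\nt\}.$$
Therefore
\begin{equation}\label{eq:Lambda}
\Lambda(\Om_w)=\overline{B\cdot(\{f_w\}\times L_w)},\qquad\Om_w^{\,\vee}=\overline{B\cdot L_w}.
\end{equation}
We compare $L_w$ with the space $\nt_w$, which is spanned by the $e_{i,j}$ with $i<j$ and $w(i)<w(j)$.

\begin{definition}
A pair $(i,j)$ is \emph{separated} if $\max(i,w(i))<\min(j,w(j))$. It is a \emph{crossing} if $i<j<w(i)<w(j)$.
\end{definition}

\begin{lemma}\label{le:basis}
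The matrices $e_{i,j}$ for separated pairs $(i,j)$ are completed to a basis

\textup{i)} of $\nt_w$, by the two matrices $e_{i,j}$ and $e_{w(i),w(j)}$ for each crossing $(i,j)$;

\textup{ii)} of $L_w$, by the two matrices $e_{i,j}+e_{w(i),w(j)}$ and $e_{i,w(j)}$ for each crossing $(i,j)$.
\end{lemma}

\begin{proof}
The intervals spanned by two distinct cycles of $w$ are disjoint, nested or crossing. A pair $i<j$ with $w(i)<w(j)$ cannot come from one cycle or from two nested cycles. Disjoint intervals give the separated pairs, and two crossing cycles give exactly the two pairs listed in (i).

If $(i,j)$ is separated, then $[e_{i,j},f_w]$ is a combination of matrix units of separated pairs, so it lies in $\nt$. If $(i,j)$ is a crossing, then
$$[e_{i,j}+e_{w(i),w(j)},f_w]=0,\qquad[e_{i,w(j)},f_w]=e_{i,j}-e_{w(i),w(j)}\in\nt.$$
So the matrices in (ii) belong to $L_w$. They are linearly independent, and their number is $\dim\nt_w=N-l(w)$. By (\ref{eq:dim}), this equals $\dim L_w$.
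\end{proof}

\begin{example}
Let $n=4$ and $w=(1,3)(2,4)$. Then $\nt_w=\langle e_{1,2},e_{3,4}\rangle$ and $L_w=\langle e_{1,2}+e_{3,4},e_{1,4}\rangle$. The tableau $\tau_w$ has rows $(1,2)$ and $(3,4)$. Identifying $\nt^*$ with the strictly lower triangular matrices, we have
\begin{align*}
C_w=\Om_w&=\{\xi\in\nt^*\mid\xi_{41}=0,\ \xi_{42}\xi_{21}+\xi_{43}\xi_{31}=0\},\\
V_w&=\{x\in\nt\mid x_{23}=0,\ x_{12}x_{24}+x_{13}x_{34}=0\}.
\end{align*}
These two quadric cones are dual.
\end{example}

The next Lemma reduces Theorem~\ref{th:main} to a computation of Jordan types.

\begin{lemma}\label{le:crit}
One has $L_w\subseteq V_w$. If a general element of $L_w$ lies in $\nt^{\tau_w}$, then $\Lambda(\Om_w)=\Lambda(V_w)$.
\end{lemma}

\begin{proof}
Put $g_t=1+tf_w$. Since $f_w^2=0$, we have $g_t^{-1}=1-tf_w$. Looking at the $2\times2$ block of each transposition of $w$, we see that $g_t\in B\dot wB$ for $t\neq0$.

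Define a linear map $x\mapsto x_t$ from $L_w$ to $\nt$ as follows. For each crossing $(i,j)$, it sends $e_{i,w(j)}$ to $e_{i,w(j)}+te_{w(i),w(j)}$. It fixes the other basis vectors of Lemma~\ref{le:basis} (ii). We claim that $x_t'=g_t^{-1}x_tg_t$ lies in $\nt$. Indeed, conjugation by $g_t$ preserves the span of the matrix units of separated pairs and fixes $e_{i,j}+e_{w(i),w(j)}$, while
$$g_t^{-1}\bigl(e_{i,w(j)}+te_{w(i),w(j)}\bigr)g_t=e_{i,w(j)}+te_{i,j}.$$
As $w=w^{-1}$, Formula (\ref{eq:two}) shows that $x_t$ and $x_t'$ lie in $V_w$ for $t\neq0$. Hence $x=x_0=x_0'$ lies in $V_w$.

Now suppose that $x\in L_w\cap\nt^{\tau_w}$. Since $\nt^{\tau_w}$ is open in $V_w$, both curves $x_t$ and $x_t'$ stay in $\nt^{\tau_w}$ for small $t$. Their velocities at $t=0$ differ by $[x,f_w]$, so $[x,f_w]\in T_x\nt^{\tau_w}$. By Lemma~\ref{le:conormal}, $(f_w,x)\in\Lambda(V_w)$. If such elements $x$ are dense in $L_w$, then (\ref{eq:Lambda}) gives $\Lambda(\Om_w)\subseteq\Lambda(V_w)$. Both varieties are irreducible of dimension $N$, so they coincide.
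\end{proof}

\sst We now prove, by induction on $n$, that every involution $w\in S_n$ satisfies
\begin{equation}\label{eq:ind}
\Lambda(\Om_w)=\Lambda(V_w).
\end{equation}
There is nothing to prove for $n\leq1$. In the next two Propositions we assume (\ref{eq:ind}) for all involutions of fewer than $n$ letters. As in J.S.~Beissinger's algorithm for $\tau_w$ \cite{Bei}, the main step removes the cycle containing $n$.

Let $S$ be a proper $w$-stable subset of $\{1,\ldots,n\}$. We regard $u=w|_S$ as an involution of the ordered set $S$. The objects $f_u$, $\nt_u$, $L_u$, $V_u$ then consist of operators on $M=\langle\varepsilon_i\mid i\in S\rangle$. Let $B_S\subseteq\GL(M)$ be the upper triangular group, acting trivially on the other basis vectors. By the inductive assumption and (\ref{eq:Lambda}),
\begin{equation}\label{eq:hyp}
\overline{B_S\cdot L_u}=V_u=\overline{B_S\cdot\nt_u}.
\end{equation}

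\begin{proposition}\label{pr:corner}
Let $k<n$. The upper left $k\times k$ corners of a general element of $L_w$ and of a general element of $\nt_w$ have the same Jordan type.
\end{proposition}

\begin{proof}
Take $S=\{i\leq k\mid w(i)\leq k\}$. The corners of the elements of $\nt_w$ form the space $\nt_u\oplus R$, where
$$R=\langle e_{i,j}\mid i<j\leq k,\ j\notin S,\ w(i)<w(j)\rangle.$$
We claim that the corners of the elements of $L_w$ form $L_u\oplus R$. The two bases of Lemma~\ref{le:basis} differ only at crossings. A crossing $(i,j)$ with $w(j)\leq k$ is a crossing of $u$. For a crossing with $w(j)>k$, the matrices $e_{w(i),w(j)}$ and $e_{i,w(j)}$ have zero corners, so both bases contribute just the corner of $e_{i,j}$. This proves the claim.

If $i\in S$, $j\notin S$ and $j\leq k$, then the condition $w(i)<w(j)$ holds automatically. Hence $R$ is stable under conjugation by $B_S$. By (\ref{eq:hyp}), the sets $B_S\cdot(L_u\oplus R)$ and $B_S\cdot(\nt_u\oplus R)$ are dense in the same irreducible variety $V_u+R$. So their general elements have the same Jordan type.
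\end{proof}

\begin{proposition}\label{pr:full}
A general element of $L_w$ and a general element of $\nt_w$ have the same Jordan type.
\end{proposition}

\begin{proof}
Suppose first that $w(n)=n$, and take $S=\{1,\ldots,n-1\}$. Then $\nt_w=\nt_u\oplus R$ and $L_w=L_u\oplus R$, where $R=\langle e_{i,n}\mid i<n\rangle$ is $B_S$-stable. We conclude as in the previous proof.

Now let $w(n)=m<n$. Take $S=\{1,\ldots,n\}\setminus\{m,n\}$. Let $p_M$ be the standard flag of $M$, and let $E=\langle\varepsilon_1,\ldots,\varepsilon_{m-1}\rangle$ be its member of dimension $m-1$. Given an operator $y$ on $M$ and vectors $v,v'\in M$, denote by $y[v,v']$ the operator on $\Cp^n$ that extends $y$ and sends $\varepsilon_m$ to $v$ and $\varepsilon_n$ to $v'$. The definition of $\nt_w$ and Lemma~\ref{le:basis} (ii) give
\begin{align}
\nt_w&=\{y[v,v']\mid y\in\nt_u,\ v\in E,\ v'\in\dot uE\},\label{eq:nw}\\
L_w&=\{y[v,v']\mid y\in L_u,\ v\in E,\ v'\in f_uv+E\}.\label{eq:Lw}
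\end{align}
To check (\ref{eq:Lw}), list the pairs $(v,v')$ given by the basis vectors that involve $m$ or $n$. For each $i<m$ we get $(0,\varepsilon_i)$. We also get $(\varepsilon_i,0)$ if $w(i)<m$, and $(\varepsilon_i,\varepsilon_{w(i)})$ if $w(i)>m$.

Put $\sigma=\tau_u$, and fix a nilpotent operator $y_0$ on $M$ whose Jordan type is the shape of $\sigma$. Define
$$\Sigma=\{(F,v)\mid F\in\Fo_{y_0}^\sigma,\ v\in F_{m-1}\},\qquad\phi\colon\Sigma\to M,\quad\phi(F,v)=v.$$
This is a vector bundle over $\Fo_{y_0}^\sigma$, so $\Sigma$ is smooth and irreducible by (F1). We argue in three steps.

\medskip
i) \emph{A general element of $\nt_w$ is conjugate to $y_0[\phi(s),\phi(s')]$ for some $s,s'\in\Sigma$.}

Since $u$ is an involution, conjugation by $\dot u$ preserves $\nt_u$. By (F3), for general $y\in\nt_u$ both $y$ and $\dot u^{-1}y\dot u$ have tableau $\sigma$. In other words, $p_M$ and $\dot up_M$ belong to $\Fo_y^\sigma$. By (\ref{eq:nw}), the vectors $v$ and $v'$ lie in the $(m-1)$-dimensional members of these two flags. It remains to conjugate $y$ to $y_0$ in $\GL(M)$.

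\medskip
ii) \emph{For all $s\in\Sigma$ and $\eta\in T_s\Sigma$, the operator $y_0[\phi(s),d\phi(\eta)]$ lies in $\overline{G\cdot L_w}$.}

A tangent vector $\xi$ to the flag variety of $M$ at $p_M$ is an operator on $M$ modulo upper triangular ones. So the coset $\xi v+E$ is well defined for $v\in E$. Consider
$$\mathcal E=\{(\xi,y,v,v')\mid(\xi,y)\in\Lambda(\Om_u),\ v\in E,\ v'\in\xi v+E\}.$$
This is a $B_S$-equivariant vector bundle over $\Lambda(\Om_u)$, and the map $(\xi,y,v,v')\mapsto y[v,v']$ is $B_S$-equivariant. By (\ref{eq:Lw}), it sends the part of $\mathcal E$ over $\{f_u\}\times L_u$ onto $L_w$. By (\ref{eq:Lambda}), the $B_S$-translates of this part are dense in $\mathcal E$. Hence the whole of $\mathcal E$ is mapped into $\overline{G\cdot L_w}$.

Write $s=(F,v)$ and $\eta=(\xi,v')$, so that $v'=d\phi(\eta)$. After conjugating all the data by an element of $\GL(M)$, we may assume that $F=p_M$. Then $y_0$ is upper triangular with tableau $\sigma$, and $\xi$ is tangent to $\Fo_{y_0}^\sigma$. Lemma~\ref{le:conormal} and the inductive assumption give
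$$(\xi,y_0)\in\Lambda(V_u)=\Lambda(\Om_u).$$
Differentiating the condition $v\in F_{m-1}$ gives $v'\in\xi v+E$. Thus $(\xi,y_0,v,v')\in\mathcal E$, which proves (ii).

\medskip
iii) \emph{Comparison of ranks.} Fix $r\geq1$, and define $\pi\colon M\to M/y_0^rM$ by $\pi(v)=y_0^{r-1}v+y_0^rM$. The image of $y_0[v,v']^r$ is spanned by $y_0^rM$, $y_0^{r-1}v$ and $y_0^{r-1}v'$. Therefore
\begin{equation}\label{eq:rank}
\rk y_0[v,v']^r=\rk y_0^r+\dim\langle\pi(v),\pi(v')\rangle.
\end{equation}
Let $A$ be the closure of $\pi\phi(\Sigma)$. It is an irreducible cone. Put $c=\min(2,\dim A)$.

An irreducible cone of dimension at most one is a linear subspace. So any two vectors of $A$ span a space of dimension at most $c$. By (i) and (\ref{eq:rank}), a general $x\in\nt_w$ satisfies
$$\rk x^r\leq\rk y_0^r+c.$$
On the other hand, by generic smoothness, the differential of $\pi\phi$ has rank $\dim A$ at a general point $s\in\Sigma$. Also, $\pi\phi(s)\neq0$ unless $A=0$. So there is $\eta\in T_s\Sigma$ such that $\pi\phi(s)$ and $\pi(d\phi(\eta))$ span a space of dimension $c$. By (ii), (\ref{eq:rank}) and the semicontinuity of rank, a general $x'\in L_w$ satisfies
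$$\rk(x')^r\geq\rk y_0^r+c\geq\rk x^r.$$
The opposite inequality $\rk(x')^r\leq\rk x^r$ holds because $L_w\subseteq\overline{B\cdot\nt_w}$ by Lemma~\ref{le:crit}. Since $r$ was arbitrary, $x$ and $x'$ have the same Jordan type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Propositions~\ref{pr:corner} and \ref{pr:full}, a general element of $L_w$ has the same tableau as a general element of $\nt_w$. By (F3), this tableau is $\tau_w$. Lemma~\ref{le:crit} now gives (\ref{eq:ind}) and completes the induction. Projecting (\ref{eq:ind}) to the two factors, we get $\Om_w^{\,\vee}=V_w$ and $V_w^\vee=\Om_w$.

The curve $(1+tf_w)p$ lies in $X_w$, so $f_w\in C_w$. By (\ref{eq:dim}), $\Om_w$ is a component of $C_w$. Proposition~\ref{pr:upper} then gives
$$V_w=\Om_w^{\,\vee}\subseteq C_w^\vee\subseteq K_w\subseteq V_w,$$
so all these sets coincide.
\end{proof}

\begin{remark}
To an arbitrary $f\in\nt^*$ one can attach the tableau of a general element of the conormal space to $B\cdot f$ at $f$. This divides all coadjoint $B$-orbits into finitely many families, labelled by standard tableaux. We have shown that every tableau occurs, and that each family contains exactly one orbit associated with an involution, namely the one given by the Robinson--Schensted correspondence.
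\end{remark}

\section{Consequences and other types}\label{sec:cons}

\sst In this Subsection, $G=\GL_n(\Cp)$.

\begin{proof}[Proof of Theorem~\ref{th:char}]
Every orbital variety equals $V_w$ for an involution $w$. So (a) and (b) are equivalent by Theorem~\ref{th:main} and (\ref{eq:refl}).

Let $Z$ be the closure of $\Fo_x^\tau$. The closure of the union in (c) does not change if we restrict $gp$ to the dense open subset $\Fo_x^\tau$. For such $g$, the element $x'=g^{-1}xg$ runs over $\nt^\tau$. By Lemma~\ref{le:conormal}, the space $g^{-1}T_{gp}Z=T_p\Fo_{x'}^\tau$ is the conormal space to $\nt^\tau$ at $x'$. So the cone in (c) is the dual of $\overline{\nt^\tau}$, and (c) is equivalent to (b).

The equivalence of (b) and (d) is a standard moment map argument. Put $V=Y^\vee$ and $Q=G\times^BV$. Let $\mu\colon T^*\Fo\to\gt$ be the moment map, and let $\Ou$ be the dense orbit in $\mu(Q)$. For a smooth point $z\in Q$, the skew-orthogonal complement $(T_zQ)^\perp$ has dimension $N-\dim V$. Since $Q$ is $G$-stable, this complement lies in $(\gt\cdot z)^\perp=\ker d\mu_z$.

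If $Q$ is coisotropic, then for general $z$ the space $(T_zQ)^\perp$ is tangent to a fibre of $\mu|_Q$. Hence
$$N-\dim V\leq N+\dim V-\dim\Ou,$$
that is, $2\dim V\geq\dim\Ou$. The set $V\cap\Ou$ is dense in $V$, and all components of $\Ou\cap\nt$ have dimension $\frac12\dim\Ou$. So $V$ is an orbital variety.

Conversely, let $V=\overline{\nt^\tau}$ and $z=(p,x)$ with $x\in\nt^\tau$. The map $G\times^B\nt^\tau\to\Ou$ is a homogeneous fibration with fibre $Z^\circ=\Fo_x^\tau\times\{x\}$. Hence $T_zQ=\gt\cdot z+T_zZ^\circ$. Since $\nt^\tau$ is a cone, $x\in T_x\nt^\tau$. By Lemma~\ref{le:conormal}, the Liouville form vanishes on $T_zZ^\circ$, and by $G$-invariance it vanishes on all of $Z^\circ$. So $T_zZ^\circ$ is isotropic. It also lies in $\ker d\mu_z=(\gt\cdot z)^\perp$. Therefore $T_zZ^\circ\subseteq(T_zQ)^\perp$. Both spaces have dimension $N-\dim V$, so they are equal, and $Q$ is coisotropic.
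\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all} \textup{(ii)}]
Suppose that $\dim Y^\vee=\dim V_w$. The tableaux $\tau_w$ and $\tau_{w^{-1}}$ have the same shape, so $\dim V_w=\dim V_{w^{-1}}$. Part (i) now gives $Y^\vee=V_w=V_{w^{-1}}$. Hence $\tau_w=\tau_{w^{-1}}$, and $w$ is an involution. By (\ref{eq:refl}) and Theorem~\ref{th:main}, $Y=V_w^\vee=\Om_w$. The converse is contained in Theorem~\ref{th:main}.
\end{proof}

\sst Theorem~\ref{th:main} turns two invariants of the Hecke algebra into invariants of the tangent cone. Let $P_{\mathrm{id},w}$ be the Kazhdan--Lusztig polynomial and $\mathbf a(w)$ the value of Lusztig's $\mathbf a$-function. Every involution of $S_n$ is distinguished, and if $\tau_w$ has shape $\lambda$, then
\begin{equation}\label{eq:a}
\mathbf a(w)=l(w)-2\deg P_{\mathrm{id},w}=d(\lambda);
\end{equation}
see \cite{KL}, \cite{Lusztig}. For $x\in L_w$, define a bilinear form on $\bt$ by
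$$q_x(a,b)=\tr\bigl(f_w[a,[b,x]]\bigr).$$
It is symmetric, because $f_w$ vanishes on $[\bt,x]$. It is the pullback to $\bt$ of the second fundamental form of $\Omega_w$ at $f_w$ in the conormal direction $x$.

\begin{corollary}
Let $w\in S_n$ be an involution. Then $\codim C_w^\vee=\mathbf a(w)$, and $\rk q_x=2\deg P_{\mathrm{id},w}$ for general $x\in L_w$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{th:main}, (F2) and (\ref{eq:a}). The kernel of $q_x$ is $\{b\in\bt\mid[b,x]\in L_w\}$, so
$$\rk q_x=\dim([\bt,x]+L_w)-\dim L_w.$$
The space $[\bt,x]+L_w$ is the image of the differential at $(1,x)$ of the dominant $B$-equivariant map $B\times L_w\to V_w$. For general $x$, its dimension is $\dim V_w$. Hence $\rk q_x=(N-d(\lambda))-(N-l(w))$, and (\ref{eq:a}) finishes the proof.
\end{proof}

\sst It remains to treat the other root systems.

\begin{proof}[Proof of Theorem~\ref{th:all} \textup{(iii)}]
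Let $\theta$ be the highest root, $w_0$ the longest element of $W$, and $e_\gamma$ the root vectors. Outside type $A$, exactly one simple root $\alpha$ is not orthogonal to $\theta$. The map $-w_0$ permutes the simple roots and fixes $\theta$, so it fixes $\alpha$. Hence $v=w_0s_\alpha$ is an involution, and $\nt_v=\Cp e_\alpha$.

Using the invariant form, put $\Delta(g)=(e_\theta,\Ad_ge_\theta)$. This function is semi-invariant under $B\times B$, and $\Delta(\dot w)\neq0$ exactly when $w\theta=-\theta$. Its zero set in $\Fo$ is a $B$-stable hypersurface. So it is the union of the divisors $X_{w_0s_\beta}$, where $\beta$ is simple and $s_\beta\theta\neq\theta$. That is, it equals $X_v$.

Write $\xi=\sum_{\gamma>0}\xi_\gamma e_{-\gamma}$. A monomial $\xi_{\gamma_1}\cdots\xi_{\gamma_k}$ can occur in $\Delta(\exp\xi)$ only if $\gamma_1+\ldots+\gamma_k=2\theta$. The only such monomial of degree at most two is $\xi_\theta^2$. It does occur, since $[e_{-\theta},[e_{-\theta},e_\theta]]$ is a nonzero multiple of $e_{-\theta}$. So $C_v$ is contained in the hyperplane $\xi_\theta=0$, and it equals this hyperplane because $\dim C_v=N-1$. Thus $C_v^\vee=\Cp e_\theta$. This line does not contain $e_\alpha\in V_v$.
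\end{proof}

\end{document}
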